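\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\firm}{\Rightarrow}
\newcommand{\R}[1]{\mathrel{R^{#1}}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{On Single-Valued Social Choice\\ under Expansion Consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study what becomes of Arrow's theorem for single-valued social choice functions when rationalizability is weakened to Sen's expansion condition~$\gamma$. The universe of alternatives is infinite and feasible sets are finite. We classify all neutral and Pareto-optimal functions that satisfy~$\gamma$ and in which every voter can be pivotal. Each of them forms a shortlist and returns the alternative that wins all pairwise comparisons on it, and there is a fixed voter, the \emph{chair}, without whose consent nothing is removed from the shortlist. The classification also yields results without neutrality. For an odd number $n\ge5$ of voters, exactly $n$ monotonic and Pareto-optimal Condorcet extensions satisfy~$\gamma$, one for each chair. On arbitrarily large sets of alternatives, an anonymous function satisfying~$\gamma$ is the Pareto rule with fixed tie-breaking if it is Pareto-optimal, and two-stage majoritarian choice if it is a Condorcet extension for an odd number of voters.
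\end{abstract}

\noindent\textbf{Keywords}: Social Choice, Expansion Consistency, Arrow's Theorem, Rational Shortlist Methods

\section{Introduction}

A committee usually has to settle on one alternative, and its decisions for different feasible sets should fit together. The classic requirement is rationalizability, which \citet{Sen71} decomposed into a contraction condition~$\alpha$ and an expansion condition~$\gamma$. The latter asks that an alternative that wins in two feasible sets also wins in their union. By the theorem of \citet{Arrow51}, a single-valued social choice function that is rationalizable, Pareto-optimal, and independent of infeasible alternatives is dictatorial.

A long-standing proposal for avoiding this conclusion is to give up~$\alpha$ and keep expansion consistency \citep{Bordes76,Sen77}. \citet{Tyson08} showed that $\gamma$ amounts to maximizing relations that may become less discriminating as the feasible set grows. \citet{BD22} call this \emph{local rationalizability} and use it to organize the known social choice functions that satisfy~$\gamma$. Most of these, such as the top cycle, the uncovered set, and split cycle, may return several alternatives. An exception is \emph{two-stage majoritarian choice} due to \citet{HS22}. Given a priority order, it discards every alternative that loses a majority comparison to one of higher priority, and returns the Condorcet winner of the rest. This is a \emph{rational shortlist method} in the sense of \citet{MM07}.

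The aim of this paper is to find out how much room $\gamma$ leaves for single-valued social choice. Our main result is a classification.

\begin{itemize}
\item Suppose that every voter can be pivotal between two alternatives. Then a single-valued social choice function is neutral, Pareto-optimal, and satisfies~$\gamma$ if and only if it is a \emph{shortlist rule with a chair} (Theorem~\ref{thm:main}).
\end{itemize}

In such a rule, an alternative $x$ removes $y$ from the shortlist if the coalition preferring $x$ to $y$ belongs to a fixed family, and one voter is a member of every coalition in this family. This voter takes the place of Arrow's dictator. In particular, the outcome is always the chair's favorite or beats the chair's favorite in the pairwise comparison. Pairwise decisions need not be made by majority rule and need not even be monotonic, and the function may use all information in the voters' rankings of the feasible set.

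The method extends to functions that are not neutral. For single-valued functions that satisfy~$\gamma$, we obtain the following.

\begin{itemize}
\item Every anonymous and Pareto-optimal function is, on arbitrarily large sets of alternatives, the Pareto rule with fixed tie-breaking (Theorem~\ref{thm:pareto}). With at least three voters, it is thus never a Condorcet extension.
\item For odd $n\ge3$, every anonymous Condorcet extension is, on arbitrarily large sets of alternatives, two-stage majoritarian choice (Theorem~\ref{thm:twostage}).
\item For odd $n\ge5$, a Condorcet extension is monotonic and Pareto-optimal if and only if it is two-stage majoritarian choice with the ranking of one fixed voter as the priority order (Theorem~\ref{thm:global}).
\end{itemize}

The closest earlier result is the characterization of two-stage majoritarian choice by \citet{HS22}. Besides~$\gamma$, it uses weak WARP and adaptations of Arrow's independence condition and of the absence of preference reversal bias. Since $\gamma$ and weak WARP characterize rational shortlist methods \citep{MM07}, the two-stage form is already contained in those axioms. Here it is a conclusion. \citet{HNPZ22} show that anonymity, neutrality, and a binary version of~$\gamma$ are incompatible with certain weakenings of single-valuedness. Their theorems concern set-valued functions and complement ours. \citet{KP25} and \citet{DS26} derive dictatorship or near-dictatorship from expansion consistency when individual choice functions are aggregated. They require that the social choice from a set depends only on the individual \emph{choices} from that set, which is much stronger than the independence assumed here.

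Section~\ref{sec:prelim} sets up the model, and Section~\ref{sec:shortlist} introduces shortlist rules and our main tool for building profiles. Section~\ref{sec:triples} determines the choices from three alternatives. Section~\ref{sec:main} shows that these fix all other choices and proves the classification. Section~\ref{sec:applications} treats functions that are not neutral.

\section{Preliminaries}\label{sec:prelim}

Let $U$ be an infinite universe of alternatives and $N=\{1,\dots,n\}$ a set of voters. The \emph{feasible sets} are the finite nonempty subsets of $U$. A \emph{profile} on a feasible set $A$ consists of a strict linear order $\succ_i$ on $A$ for each voter~$i$. A \emph{social choice function (SCF)} $f$ assigns to every profile on every feasible set $A$ one element of $A$. When a profile on $A$ is given and $B\subseteq A$, we write $f(B)$ for the choice at the restriction of this profile to $B$. Thus single-valuedness and independence of infeasible alternatives are part of the definition. The central axiom requires that, in every profile,
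\[
f(A)=f(B)=x\quad\text{implies}\quad f(A\cup B)=x.\tag{$\gamma$}
\]

An SCF is \emph{neutral} if it commutes with renaming the alternatives, and \emph{anonymous} if it is invariant under permuting the voters. It is \emph{Pareto-optimal} if it never chooses an alternative to which all voters prefer some other feasible alternative. It is \emph{monotonic} if the chosen alternative remains chosen when a voter moves it up. It is \emph{responsive} if, for every voter $i$, the others can rank some pair so that whichever of the two alternatives $i$ prefers is chosen.

We say that $x$ \emph{beats} $y$, written $x\to y$, if $x\neq y$ and $f(\{x,y\})=x$. We regard this base relation as a directed graph. The \emph{local revealed preference relation} on $A$ is given by $x\R{A}y$ if $x=f(B)$ for some $B\subseteq A$ containing $y$ \citep[see][]{Tyson08,BD22}. It grows with $A$. Taking the union of the witnessing sets shows that, under~$\gamma$,
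\begin{equation}\label{eq:local}
f(A)=x\quad\text{iff}\quad x\R{A}y\text{ for all }y\in A.
\end{equation}
In particular, a chosen alternative stays chosen when we insert alternatives that it beats. Also, for odd $n$, an SCF satisfying~$\gamma$ is a \emph{Condorcet extension}, i.e., chooses an alternative that wins all its majority comparisons whenever there is one, if and only if $\to$ is majority rule. Most of our proofs insert new alternatives until \eqref{eq:local} forces two different alternatives to be chosen.

For a coalition $S\subseteq N$, let $S+i=S\cup\{i\}$ and $S-i=S\setminus\{i\}$. The \emph{type} of a pair $(x,y)$ is $N_{xy}=\{i\colon x\succ_i y\}$. A \emph{pairwise rule} is a family $W$ of \emph{winning} coalitions that contains exactly one of $S$ and $N\setminus S$ for each $S$. We say that $f$ is \emph{based on} $W$ if $x\to y$ is equivalent to $N_{xy}\in W$. Every neutral SCF is based on a pairwise rule. A \emph{triangle} is a triple of winning coalitions such that each voter belongs to one or two of them. Triangles are exactly the sequences of types that occur along three-cycles. A winning coalition, and any edge of that type, is \emph{rigid} if it belongs to no triangle. For odd $n$, a \emph{bare majority} is a coalition of size $(n+1)/2$.

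To \emph{reverse} voter $i$ means to turn the ranking of $i$ upside down before applying $f$. This toggles the membership of $i$ in all types. It preserves $\gamma$, neutrality, and triangles, and we only use it in arguments that do not involve Pareto-optimality.

\section{Shortlist Rules and Pivot Pairs}\label{sec:shortlist}

Given a pairwise rule $W$ and a family $D\subseteq W$, we call the coalitions in $D$ \emph{firm} and those in $W\setminus D$ \emph{soft}. Edges are called firm or soft according to their type, and $x\firm y$ denotes a firm edge. The \emph{shortlist} of $A$ consists of the alternatives that no firm edge within $A$ enters.

\begin{definition}[Shortlist rule]\label{def:shortlist}
Let $W$ be a pairwise rule and $D\subseteq W$ such that
\begin{enumerate}[label=\textit{(\roman*)}]
\item $N\in D$, and some voter $d$, called a \emph{chair}, belongs to every coalition in $D$, and
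\item every triangle contains a coalition in $D$.
\end{enumerate}
The \emph{shortlist rule} $f_{W,D}$ chooses the shortlisted alternative that beats all other shortlisted alternatives according to $W$.
\end{definition}

The following is the easy direction of our classification. That rational shortlist methods satisfy~$\gamma$ was observed by \citet{MM07}.

\begin{lemma}\label{lem:easy}
Every shortlist rule $f_{W,D}$ is a well-defined, neutral, and Pareto-optimal SCF that is based on $W$ and satisfies~$\gamma$.
\end{lemma}
\begin{proof}
The shortlist contains the chair's favorite. By \textit{(ii)} it contains no three-cycle, so $\to$ orders it linearly. Hence the rule is well-defined. It is clearly neutral and based on $W$, and it is Pareto-optimal because $N\in D$. If $x$ is chosen from $A$ and from $B$, then $x$ is shortlisted in $A\cup B$. Every other alternative on the shortlist of $A\cup B$ is on the shortlist of $A$ or of $B$ and is therefore beaten by $x$.
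\end{proof}

\paragraph{Example.}
Let $n$ be odd, let $W$ be majority rule, and let $D$ consist of all majorities containing $d$. The resulting rule, denoted by $f_d$, is two-stage majoritarian choice with $\succ_d$ as the priority order. It is monotonic: moving the winner up destroys no firm edge and creates none that enters the winner, so the shortlist can only lose alternatives other than the winner.

\medskip
For the converse, we need to insert alternatives whose comparisons with all existing ones are under control. This is done using situations in which one voter is pivotal.

\begin{definition}[Pivot pair]
A \emph{pivot pair} for voter $i$ is a pair $\{T,T'\}$ of winning coalitions such that $i$ belongs to both or to neither, and every other voter belongs to exactly one. It \emph{opposes} a winning coalition $S$ if $i$ belongs to exactly one of $S$ and $T$.
\end{definition}

\begin{lemma}\label{lem:pivot}
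If $\{T,T'\}$ opposes $S$, then $(S,T,T')$ is a triangle. Conversely, every winning coalition that is not rigid is opposed by some pivot pair.
\end{lemma}
\begin{proof}
The first claim is immediate. For the second, let $(S,P,K)$ be a triangle. After reversing the voters outside $S$, we have $S=N$ and thus $K\subseteq N\setminus P$. Since $K$ is winning and $N\setminus P$ is not, there are $X\in W$ and $i\notin X$ with $X+i\notin W$. Then $\{X,N\setminus(X+i)\}$ is a pivot pair that opposes $N$.
\end{proof}

Let $\{T,T'\}$ be a pivot pair for $i$. A \emph{$(T,T')$-separator} is a new alternative $q$ that is ranked first by the voters in $T-i$, last by the voters in $T'-i$, and at a position of our choice by~$i$. Its \emph{losing side} is the part of $i$'s ranking below $q$ if $i\in T$, and the part above $q$ otherwise. For every existing alternative $t$,
\begin{equation}\label{eq:sep}
N_{qt}=T\text{ if $t$ is on the losing side},\qquad N_{tq}=T'\text{ otherwise}.
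\end{equation}
If the pair opposes $N_{yx}$ and $i$ ranks $q$ between $x$ and $y$, then $y$ is on the losing side and $x\to q\to y\to x$.

\section{Choices from Three Alternatives}\label{sec:triples}

Under~$\gamma$, the base relation determines the choice from every triple that is not a cycle. A shortlist rule resolves a three-cycle according to which edges are firm. In this section, we show that every neutral SCF satisfying~$\gamma$ does the same.

\begin{definition}\label{def:governs}
Let $f$ be based on $W$. A family $D\subseteq W$ \emph{governs the triples} of $f$ if it contains all rigid coalitions and, whenever $x$ is chosen from a three-cycle $x\to y\to z\to x$, the edge $y\to z$ is firm and the edge $z\to x$ is soft.
\end{definition}

In this case, every triangle has a firm and a soft member. A three-cycle then has exactly one firm edge that is followed by a soft one. Hence
\begin{equation}\label{eq:triple}
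x\to y\firm z\to x\text{ with $z\to x$ soft}\quad\text{implies}\quad f(\{x,y,z\})=x.
\end{equation}
Each soft coalition lies in a triangle, whose members can be arranged as in \eqref{eq:triple}. So the soft coalitions are exactly the types of edges that enter the chosen alternative of some three-cycle. In particular, $D$ is determined by $f$.

\begin{proposition}\label{prop:triples}
The triples of every neutral SCF that satisfies~$\gamma$ are governed by some family~$D$.
\end{proposition}
\begin{proof}
Call a triangle $(S_1,S_2,S_3)$ \emph{good} if $b$ is chosen from a cycle $u\to a\to b\to u$ whose edges have these types in this order. By neutrality, this is well-defined, and exactly one of the three rotations of a triangle is good. Let $D$ consist of the winning coalitions that are not the second entry of a good triangle. It remains to show that the first entry of a good triangle is in $D$, i.e., that two triangles
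\[
(S,P,K)\quad\text{and}\quad(P',S,L)
\]
are never both good.

\step{Step 1: If both are good, then $K\neq L$, $P\neq L$, and $K\neq P'$. If moreover $S=N$, then $K\cup L\notin W$.}
By reversing voters, we may assume $S=N$, so that $P\cap K=P'\cap L=\emptyset$. Let all voters rank $u$ above $a$, which leaves a top, a middle, and a bottom slot. Put $b$ in the top slot for $K$, in the bottom slot for $P$, and in the middle otherwise. Put $c$ in the top slot for $P'$, in the bottom slot for $L$, and in the middle otherwise. Where $b$ and $c$ share a slot, we may order them freely.

We have $f(\{u,a,b\})=b$ and $f(\{u,a,c\})=a$. As $a\to b$, the choice from all four alternatives is $a$. Thus $N_{bc}$ is not winning, for otherwise $b$ would be chosen too. Voters in $K\cup L$ have $b$ in the top slot or $c$ in the bottom slot. All others have $b$ no higher and $c$ no lower than the middle slot. We can therefore arrange $N_{bc}=K\cup L$. Hence $K\cup L\notin W$, and so $K\ne L$. If $P=L$, then $b$ and $c$ share a slot for the voters in $L$, and we can arrange $N_{bc}=K$. If $K=P'$, we can similarly arrange $N_{bc}=L$. Both are impossible.

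\step{Step 2: Whether a triangle is good depends only on its first two entries.}
Let $(S_1,S_2,S_3)$ be good and let $(S_1,S_2,S_3')$ be a triangle. If $(S_3',S_1,S_2)$ were good, Step~1 with $S=S_1$ would be violated because $P=L$. If $(S_2,S_3',S_1)$ were good, Step~1 with $S=S_2$ would be violated because $K=P'$. So $(S_1,S_2,S_3')$ is good.

Write $G(X,Y)$ if some good triangle starts with $X,Y$. Note that $G(X,Y)$ and $G(Y,X)$ cannot both hold. Otherwise $(X,Y,Z)$ and $(Y,X,Z)$ would be good for some $Z$, contrary to $K\neq L$ in Step~1.

\step{Step 3: Conclusion.}
Suppose that $(S,P,K)$ and $(P',S,L)$ are good, and again assume $S=N$. Then $G(N,P)$ and $G(P',N)$ hold. We use two observations.
\begin{enumerate}[label=(\alph*)]
\item If $G(N,X)$ and $G(Y,N)$, then $X$ and $Y$ intersect, and no winning $Z$ is disjoint from both. Indeed, if $X\cap Y=\emptyset$, two rotations of $(N,X,Y)$ are good. If $Z$ exists, then $(N,X,Z)$ and $(Y,N,Z)$ are good, contrary to Step~1.
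\item If $X$ and $Y$ are disjoint and winning, one of $G(N,X)$, $G(N,Y)$, $G(X,N)$, $G(Y,N)$ holds. Otherwise, the triangles $(N,X,Y)$ and $(N,Y,X)$ yield $G(X,Y)$ and $G(Y,X)$.
\end{enumerate}
By Step~1, $Q=N\setminus(K\cup L)$ is winning. Since $K$ is disjoint from $P$ and $Q$, (a) rules out $G(K,N)$ and $G(Q,N)$. Since $L$ is disjoint from $P'$ and $Q$, (a) rules out $G(N,L)$ and $G(N,Q)$. Applying (b) to $K,Q$ gives $G(N,K)$, and applying it to $L,Q$ gives $G(L,N)$. As $Q$ is disjoint from $K$ and $L$, this contradicts (a).
\end{proof}

\section{Choices from Arbitrary Feasible Sets}\label{sec:main}

We now pass from triples to larger sets. Neutrality is not used in this section until Theorem~\ref{thm:main}, which will matter in Section~\ref{sec:global}.

\subsection{Firm Edges}

Local rationalizability allows a pairwise defeat to be revoked when alternatives are added. By definition, firm edges are not revoked in triples. The next lemma extends this to sets of any size.

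\begin{lemma}\label{lem:firm}
Let $f$ satisfy~$\gamma$, let $D$ govern its triples, and let $w=f(B)$. If no rigid edge within $B$ enters $w$, then no firm edge within $B$ enters $w$.
\end{lemma}
\begin{proof}
In Steps 1 to 3, we only assume that $w=f(B)$, that $v\firm w$ for some $v\in B$, and that $S=N_{vw}$ is opposed by a pivot pair $\{T,T'\}$ for some voter $i$. Reversing $i$ if necessary, we have $i\in T\cap T'$ and $w\succ_i v$. The triangle $(S,T,T')$ has a soft member, say $T'$.

\step{Step 1: Every pivot pair for $i$ consists of coalitions containing $i$.}
Suppose that the members of a pivot pair $\{X,X'\}$ for $i$ omit $i$. This pair opposes $T'$, so it has a firm member, say $X$. Insert a $(T,T')$-separator $p$ immediately below $w$ in $i$'s ranking, and then an $(X,X')$-separator $r$ immediately above $w$. By \eqref{eq:sep}, $w$ beats both and remains chosen. On the other hand, $p$ beats $r$ and every $t\in B$ with $w\succ_i t$, and all other elements of $B$ have a soft edge to $p$. By \eqref{eq:triple}, $p$ is chosen from $\{p,v,w\}$ and from $\{p,r,u\}$ for every $u\in B$ with $u\succ_i w$. So $p$ is chosen as well, a contradiction.

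It follows that $X\in W$ implies $X+i\in W$, since otherwise $\{X,N\setminus(X+i)\}$ would be such a pair.

\step{Step 2: A rival for $w$.}
For each $q\in B$ with $w\to q$ and $q\succ_i w$, insert an alternative $r_q$. Voter $i$ ranks it last. Every other voter ranks it immediately above $q$ if the voter is in $S$, and immediately below $q$ otherwise. Then $r_q\firm q$ has type $S$, and $w\to r_q$ because $N_{wr_q}=N_{wq}+i$. Finally, insert a $(T,T')$-separator $p$ immediately below $w$. Call the resulting set $A$. As $w$ beats all new alternatives, $f(A)=w$.

The alternative $p$ beats all $r_q$ and all $t\in B$ with $w\succ_i t$. By \eqref{eq:triple}, it is chosen from $\{p,v,w\}$ and from each $\{p,r_q,q\}$. Since $p\ne f(A)$, \eqref{eq:local} shows that
\begin{equation}\label{eq:obstacle}
\text{$p\R{A}u$ fails for some $u\in B$ with $u\to w$ and $u\succ_i w$.}
\end{equation}
We record a consequence that holds in every feasible set and is invariant under reversing voters.
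\begin{itemize}
\item[$(\ast)$] If a firm edge enters the chosen alternative and is opposed by a pivot pair for voter $k$, then a second edge enters the chosen alternative, and $k$ belongs to exactly one of the two types.
\end{itemize}

\step{Step 3: If $u,q\in B$ satisfy $u\succ_i w$ and $w\to q\firm u$, and $N_{qu}$ is not rigid, then $p\R{A}u$.}
If $w\succ_i q$, then $p$ is chosen from $\{p,q,u\}$ by \eqref{eq:triple}. Otherwise, let $r=r_q$ and $C=\{p,r,q,u\}$. We have $p\to r\firm q\firm u$, and $q\to p$ and $u\to p$ are soft. We show that $f(C)=p$.

The only edge within $C$ that enters $q$ is $r\firm q$, so $f(C)\ne q$ by $(\ast)$. Suppose that $f(C)=u$. By Lemma~\ref{lem:pivot}, $N_{qu}$ is opposed by a pivot pair for some voter $k$. The second edge given by $(\ast)$ must come from $r$. Since $N_{ru}=N_{qu}-i$, we get $k=i$ and $i\in N_{qu}$. The members of this pivot pair then omit $i$, contrary to Step~1.

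Suppose that $f(C)=r$. Restrict the profile to $C$ and insert two alternatives $q'$ and $u'$. Voter $i$ ranks them between $p$ and $r$, in the same order as $q$ and $u$. All other voters rank $q'$ next to $q$ and $u'$ next to $u$, in such a way that $N_{u'u}=S$. Then $r\firm q'\firm u'$. Either $r\to u'$, or $u'\to r$ closes a three-cycle and is soft. In both cases $f(\{r,q',u'\})=r$, so $r$ is chosen from all six alternatives. But $p$ beats $r$, $q'$, and $u'$, and it is chosen from $\{p,r,q\}$ and $\{p,u',u\}$ by \eqref{eq:triple}. So $p$ is also chosen from all six, a contradiction.

\step{Step 4: Conclusion.}
Suppose that $w=f(B)$ is entered by a firm edge but by no rigid edge. For each $u\in B$ with $u\to w$, fix a pivot pair $\Pi_u$ that opposes $N_{uw}$. If some $\Pi_v$ has two soft members, select this $v$, and note that $v\firm w$. Otherwise, select any $v$ with $v\firm w$. Let $i$ be the voter for which $\Pi_v$ is a pivot pair, normalized as above.

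We claim that $\Pi_u$ has a firm member whenever $u\to w$ and $u\succ_i w$. This only needs an argument if both members of $\Pi_v$ are soft. In that case, every winning coalition that omits $i$ is firm, because it forms a triangle with $\Pi_v$. If $\Pi_u$ is a pivot pair for another voter, one of its members omits $i$. If it is a pivot pair for $i$, both omit $i$, because $i\in N_{uw}$. This proves the claim.

For each such $u$, use $\Pi_u$ to insert a separator $q_u$ with $w\to q_u\firm u$. The edge $q_u\firm u$ lies on a three-cycle and is not rigid. In the enlarged set, $w$ is still chosen and has no new incoming edges. Applying Steps 2 and 3 to this set, we find that Step~3 contradicts \eqref{eq:obstacle}.
\end{proof}

\subsection{The Classification}

Lemma~\ref{lem:firm} will confine the choice to the shortlist. To see that the best shortlisted alternative is chosen, we first describe minimal counterexamples.

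\begin{lemma}\label{lem:minimal}
Let $f$ satisfy~$\gamma$ and let $g$ be a shortlist rule with the same base relation. Consider a profile on $A$ such that $x=g(A)\ne f(A)$, while $f$ and $g$ agree on all proper subsets of $A$. Then there is exactly one $y\in A$ for which $x\R{A}y$ fails, where $R^A$ refers to $f$. It satisfies $y\to x$. Moreover, with firm edges and the shortlist taken from $g$, every path of firm edges from a shortlisted alternative to $y$ contains all of $A\setminus\{x\}$.
\end{lemma}
\begin{proof}
By \eqref{eq:local}, $x\R{A}y$ fails for some $y$, and clearly $y\to x$. Firm edges descend in the chair's ranking, so every alternative is reached by a path of firm edges from a shortlisted one. Take any such path from $s$ to $y$, and let $C$ consist of $x$ and the alternatives on it. The shortlist of $C$ is $\{x,s\}$, so $g(C)=x$. If $C\neq A$, then $f(C)=x$ and $x\R{A}y$. Hence $C=A$. It follows that $y$ is the chair's least preferred element of $A\setminus\{x\}$, which proves uniqueness.
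\end{proof}

\begin{proposition}\label{prop:extension}
Let $f$ be Pareto-optimal and satisfy~$\gamma$. Suppose that $f$ is based on $W$, that $D$ governs its triples, and that a rigid edge never enters the chosen alternative. Then $D$ satisfies the conditions of Definition~\ref{def:shortlist}, and $f=f_{W,D}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:firm}, $f$ always chooses from the shortlist. Every triangle has a firm member, and $N\in D$ by Pareto-optimality. List the firm coalitions as $S_1,\dots,S_k$, with repetitions so that $k\ge3$, and let $H$ be their intersection.

That $H\neq\emptyset$ follows from the standard argument for acyclic aggregation \citep{Brown75}. If $H$ were empty, every voter would belong to some but not all of the $S_\ell$. There would then be a profile on $k$ alternatives forming a cycle with types $S_1,\dots,S_k$, and its shortlist would be empty. So there is a chair, and $g=f_{W,D}$ is a shortlist rule.

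Suppose that $f\ne g$. Take $A$, $x$, and $y$ as in Lemma~\ref{lem:minimal}, and let $w=f(A)$. Since $y\to x$, the alternative $y$ is not shortlisted and $S=N_{yx}$ is soft. As $w\ne x$ is shortlisted, the path in Lemma~\ref{lem:minimal} starts at $w$. Thus $w\succ_j y$ for all $j\in H$. We construct an extension $A'$ of $A$ from which $w$ is still chosen, and in which $x\R{A'}t$ holds for $t=y$ and for all new alternatives $t$. By Lemma~\ref{lem:minimal} and \eqref{eq:local}, $x$ is then chosen from $A'$ too, a contradiction.

\step{Case 1: $S\cap H=\emptyset$.}
Insert $z_0,\dots,z_{k-1}$ such that, with $z_k=y$,
\[
N_{xz_0}=N_{wz_0}=N\qquad\text{and}\qquad N_{z_{\ell-1}z_\ell}=S_\ell\quad\text{for }1\le\ell\le k.
\]
This is possible. A cycle among the comparisons prescribed for voter $j$ would have to go from $x$ or $w$ to $z_0$, along the whole path to $y$, and back within $A$. This requires $j\in H$, but such a voter prefers both $x$ and $w$ to $y$. Every $z_\ell$ is entered by a firm edge, so $f(\{x,z_0,\dots,z_k\})=x$ and $f(\{w,z_0,\dots,z_k\})=w$, as required.

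\step{Case 2: There is $d\in S\cap H$.}
The soft coalition $S$ is opposed by a pivot pair $\{T,T'\}$ for some voter $i$, and one member, say $T$, is firm. Since $d\in S\cap T$, we have $d\neq i$ and $d\notin T'$. The coalition $T-d$ is not winning, for otherwise $(S,T-d,T')$ would be a triangle without a firm member.

Insert a $(T,T')$-separator $q$ between $x$ and $y$ in $i$'s ranking, so that $x\to q\firm y$. If $w$ is not on the losing side, then $w\to q$. Otherwise, move $q$ in $d$'s ranking from the top to the position immediately above $y$. As $w\succ_d y\succ_d x$, this leaves $N_{xq}$ and $N_{qy}$ unchanged and turns $N_{qw}$ into $T-d$, so again $w\to q$. Hence $w$ remains chosen, and $f(\{x,q,y\})=x$ by \eqref{eq:triple}.
\end{proof}

\begin{theorem}\label{thm:main}
A responsive SCF is neutral, Pareto-optimal, and satisfies~$\gamma$ if and only if it is a shortlist rule. In particular, every such SCF has a chair.
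\end{theorem}
\begin{proof}
The direction from right to left is Lemma~\ref{lem:easy}. For the other direction, Proposition~\ref{prop:triples} provides a family $D$ that governs the triples. By responsiveness, for each voter $i$ there is $X\notin W$ with $X+i\in W$. The pivot pair $\{X+i,N\setminus X\}$ opposes every winning coalition that omits $i$. So only $N$ can be rigid, and by Pareto-optimality an edge of this type never enters the chosen alternative. Now apply Proposition~\ref{prop:extension}.
\end{proof}

Responsiveness only serves to control rigid edges. We do not know whether it can be omitted. For majority rule it holds automatically, and the rules can be listed.

\begin{corollary}\label{cor:count}
Let $n\ge5$ be odd. Exactly $n2^{n-1}$ neutral and Pareto-optimal Condorcet extensions satisfy~$\gamma$. They are the shortlist rules in which, for some voter $d$, the firm coalitions are $N$, all majorities of size at most $n-2$ that contain $d$, and an arbitrary selection of the coalitions $N-j$ with $j\neq d$.
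\end{corollary}
\begin{proof}
Let $d$ be a chair and let $S\ni d$ be a majority with $|S|\le n-2$. Pick two voters outside $S$, split the other $n-3$ voters of $N-d$ into equal halves, and add the two voters to both halves. The resulting bare majorities omit $d$ and form a triangle with $S$. So $S$ is firm.

Conversely, consider a family $D$ as in the statement. Every triangle has a member containing $d$. If this member is not in $D$, it is some $N-j$. The other two members then meet only in $j$, so they are bare majorities covering $N$. One of them contains $d$ and is in $D$. Thus $D$ defines a shortlist rule. Distinct families give distinct rules, because $D$ governs the triples of its rule.
\end{proof}

\section{Social Choice without Neutrality}\label{sec:applications}

An SCF that is not neutral may use the names of the alternatives. A standard application of the theorem of \citet{Ramsey30} shows that, on suitable subsets, the names act like one additional voter. The theorem states that, for every finite coloring of the $m$-element subsets of an infinite set, there is an infinite subset all of whose $m$-element subsets have the same color.

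\begin{lemma}\label{lem:ramsey}
Let $f$ satisfy~$\gamma$. There are infinite sets $U\supseteq V_1\supseteq V_2\supseteq\cdots$, a linear order $\triangleright$ on $V_1$, and a neutral SCF $f^*$ for the voters $N+0$ that satisfies~$\gamma$, such that $f$ and $f^*$ agree on all profiles on at most $m$ alternatives from $V_m$ when voter $0$ reports~$\triangleright$.
\end{lemma}
\begin{proof}
Fix a linear order $\triangleright$ on a countably infinite set $V_0\subseteq U$, and use it to identify every $m$-element subset with $\{1,\dots,m\}$. Color each such subset by the map from profiles to choices that $f$ induces on $\{1,\dots,m\}$. Let $V_m\subseteq V_{m-1}$ be infinite and monochromatic. To define $f^*$ on a profile with $m$ alternatives, rename them as elements of $V_m$ so that $\succ_0$ becomes $\triangleright$, apply $f$, and undo the renaming. The result does not depend on the renaming, so $f^*$ is neutral. Since the sets $V_m$ are nested, one renaming of $A\cup B$ also serves for $A$ and $B$. Hence $f^*$ satisfies~$\gamma$.
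\end{proof}

By construction, $f^*$ inherits anonymity, Pareto-optimality, and majority rule on pairs from $f$, each with respect to the voters in $N$. We say that $f$ is a given priority-based rule \emph{on arbitrarily large sets} if, for every $m$, there are $m$ alternatives and a priority order on them such that $f$ agrees with this rule on all profiles on all subsets of these alternatives.

\subsection{Anonymity and Pareto-Optimality}

The \emph{Pareto rule with fixed tie-breaking} returns the Pareto-optimal alternative of highest priority. It is anonymous and satisfies~$\gamma$, but it lets a single voter block any departure from the priority order on a pair. This turns out to be unavoidable.

\begin{theorem}\label{thm:pareto}
Let $n\ge2$. Every anonymous and Pareto-optimal SCF that satisfies~$\gamma$ is the Pareto rule with fixed tie-breaking on arbitrarily large sets.
\end{theorem}
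\begin{proof}
Let $f^*$ be based on $W$ and let $D$ govern its triples. Both families are determined by $f^*$ and hence invariant under permutations of $N$. Edges of type $N$ or $N+0$ never enter the chosen alternative, so these coalitions are firm. Since $\emptyset\notin W$ and $N\in W$, symmetry gives for each $i\in N$ some $X\notin W$ with $X+i\in W$. As in Theorem~\ref{thm:main}, only $N$ and $N+0$ can therefore be rigid. By Proposition~\ref{prop:extension}, $f^*=f_{W,D}$. Any chair belongs to $N$ because $N\in D$, and by symmetry all voters in $N$ are chairs. Thus $D=\{N,N+0\}$, and the shortlist is the set of Pareto-optimal alternatives.

Call $k\in\{1,\dots,n-1\}$ \emph{sufficient} if $S+0\in W$ for the $k$-element sets $S\subseteq N$. Suppose that some but not all of these numbers are sufficient. Then there are a sufficient $k$ and an insufficient $\ell$ with $|k-\ell|=1$. Arrange $N$ on a circle and lay out consecutive intervals $S_1,S_2,S_3$ of lengths $k$, $k$, and $n-\ell$. Their total length is between $n$ and $2n$, so each voter is covered once or twice. Hence $(S_1+0,S_2+0,S_3)$ is a triangle without a firm member, a contradiction. So the base relation on the shortlist is either always $\succ_0$ or always its reverse.
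\end{proof}

\begin{corollary}
For $n\ge3$, no anonymous and Pareto-optimal Condorcet extension satisfies~$\gamma$.
\end{corollary}

Passing to subsets is necessary in Theorem~\ref{thm:pareto}. Take a priority order with $b\triangleright c\triangleright a$. Discard the Pareto-dominated alternatives, discard $b$ as well if $a$ is feasible and some voter prefers $a$ to $b$, and choose by priority among the rest. This SCF satisfies all three axioms, but it has $a\to b\to c\to a$ whenever none of the three alternatives Pareto-dominates another.

\subsection{Anonymous Condorcet Extensions}

If Pareto-optimality is given up in favor of majority rule, we arrive at the rule of \citet{HS22}.

\begin{theorem}\label{thm:twostage}
Let $n\geq3$ be odd. Every anonymous Condorcet extension that satisfies~$\gamma$ is two-stage majoritarian choice on arbitrarily large sets.
\end{theorem}
\begin{proof}
The SCF $f^*$ is based on majority rule among $N$, and its triples are governed by a family that is invariant under permutations of $N$. Call an edge \emph{downward} if voter $0$ agrees with it, \emph{upward} otherwise, and \emph{unanimous} if all of $N$ agree with it.

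Let $S\subsetneq N$ be a majority, and let $T,T'\subseteq N$ be bare majorities that meet only in a voter $i\notin S$. Adding voter $0$ to any one or two of $S,T,T'$ yields a triangle. So only unanimous edges can be rigid. Taking $S$ to be bare shows that exactly one of the two kinds of bare-majority edges, downward or upward, is firm. After reversing voter $0$ if necessary, it is the downward kind. Now add voter $0$ only to $S$, or only to $T$ and $T'$. This shows that an edge that is not unanimous is firm if and only if it is downward.

Let $g$ be two-stage majoritarian choice with priority order $\succ_0$. This is the shortlist rule with chair $0$ that removes alternatives along all downward edges. Suppose that $f^*\ne g$, take $A$, $x$, and $y$ from Lemma~\ref{lem:minimal}, and let $w=f^*(A)$.

We first show that $w\neq y$. Voter $0$ ranks $y$ last in $A\setminus\{x\}$, and $x\succ_0y$ because $y\to x$ and $x$ is shortlisted by $g$. So all edges entering $y$ are downward. There is at least one, say $u\to y$, as $y$ is not shortlisted. Appending it to a downward path from the shortlist to $u$ gives a path that contains $A\setminus\{x\}$. Hence voter $0$ ranks $u$ second to last in $A\setminus\{x\}$, and $u$ is unique. Some alternative beats $u$, namely its predecessor on the path, or $x$ if $u$ is shortlisted. If $u\to y$ were unanimous, this alternative would also beat $y$. So the only edge entering $y$ is firm and not rigid, and $w\ne y$ by Lemma~\ref{lem:firm}.

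With $T$, $T'$, and $i$ as above, insert two alternatives $z_0$ and $z_1$. Voter $0$ ranks $z_0\succ z_1$ immediately above $y$. Voter $i$ ranks $z_0\succ z_1$ at the top, and the voters in $T'-i$ rank $z_0\succ z_1$ at the bottom. The voters in $T-i$ rank $z_1$ first and $z_0$ last. No edge incident to $z_0$ or $z_1$ is unanimous, and $v\firm z_0\firm z_1\firm y$ for both $v\in\{x,w\}$.

We claim that $f^*(\{v,z_0,z_1,y\})=v$. If $y\to v$, this follows from Lemma~\ref{lem:firm}. If $v\to y$, the lemma gives $f^*(\{v,z_0,z_1\})=v$, and the claim follows from~$\gamma$. By Lemma~\ref{lem:minimal} and \eqref{eq:local}, both $x$ and $w$ are chosen from $A\cup\{z_0,z_1\}$, a contradiction.
\end{proof}

\subsection{Monotonic Condorcet Extensions}\label{sec:global}

Our last result assumes neither neutrality nor anonymity and determines the SCF on the entire universe. Recall that $f_d$ is two-stage majoritarian choice with priority order $\succ_d$.

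\begin{theorem}\label{thm:global}
Let $n\ge5$ be odd. A Condorcet extension is monotonic, Pareto-optimal, and satisfies~$\gamma$ if and only if it equals $f_d$ for some voter $d$.
\end{theorem}
\begin{proof}
We saw in Section~\ref{sec:shortlist} that $f_d$ has these properties. Conversely, let $f$ have them. For $f^*$, only $N$ and $N+0$ are rigid. By Propositions \ref{prop:triples} and \ref{prop:extension}, $f^*$ is a shortlist rule with a chair $d\in N$. Every bare majority of $N$ containing $d$ is firm, with or without voter $0$. This follows from the triangle in the proof of Corollary~\ref{cor:count}, with voter $0$ added to one of its members. Let $V=V_3$. We show that the majorities containing $d$ govern all triples of $f$. Proposition~\ref{prop:extension} then gives $f=f_d$.

\step{Step 1: Let $z,z'\in B\cap V$, where $N_{z'z}$ is a bare majority containing $d$. If some voter $k$ prefers $z$ to all alternatives in $B$ that beat $z$, then $f(B)\ne z$.}
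We have $k\neq d$, so there is a bare majority $Q$ that contains $k$ and omits $d$. Insert $p\in V$ immediately below $z$ for the voters in $Q$, and at the top for all others. Then $z\to p$ has type $Q$. Moreover, $p$ beats every other $t\in B$. This is clear if $z\to t$. If $t\to z$, then $p$ is supported by $(N\setminus Q)+k$. Since $f$ agrees with $f^*$ on triples from $V$, it chooses $p$ from the cycle $p\to z'\to z\to p$. Hence $f(B\cup\{p\})=p$. As $z\to p$, it follows that $f(B)\ne z$.

\step{Step 2: If $b$ is chosen from a cycle $u\to a\to b\to u$ in $U$, then $u\succ_d a$.}
Suppose that $a\succ_d u$. Choose a bare majority $T$ that contains $d$, a voter $j$ with $u\succ_j a$, and a voter $j'$ with $b\succ_{j'}u$. Let $T'=(N\setminus T)+d$. Insert three new alternatives from $V$, one after the other:
\begin{itemize}
\item $z_3$ immediately above $u$ for all voters,
\item $z_2$ immediately above $z_3$ for the voters in $T$, and last for the others,
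\item $z_1$ immediately above $z_2$ for the voters in $T'$, and last for the others.
\end{itemize}
Let $B=\{a,u,z_1,z_2,z_3\}$. The alternatives $u$ and $z_1$ are Pareto-dominated by $z_3$ and $a$, respectively. Within $B$, only $z_2$ beats $z_3$, and $N_{z_2z_3}=T$, so Step~1 excludes $z_3$. Only $z_1$ and $a$ can beat $z_2$, voter $j$ prefers $z_2$ to both, and $N_{z_1z_2}=T'$. So Step~1 also excludes $z_2$. Thus $f(B)=a$, and $a\to b$ gives $f(B\cup\{b\})=a$. However, $b$ beats $z_3$ because it beats $u$. It beats $z_2$ with the support of $(N\setminus T)+j'$, and $z_1$ with the support of $N-d$. Since $f(\{u,a,b\})=b$, we get $f(B\cup\{b\})=b$, a contradiction.

\step{Step 3: In the same situation, $b\succ_d a$.}
Suppose that $a\succ_d b$. By Pareto-optimality, some voter prefers $b$ to $a$. If there is only one, move $b$ above $a$ for a second voter other than $d$. The cycle persists because $n\ge5$, and $b$ remains chosen by monotonicity. Let $Q$ be a bare majority that omits $d$ and contains two voters who prefer $b$ to $a$. Insert $p$ immediately below $b$ for the voters in $Q$, immediately above $b$ for $d$, and at the top for the remaining $(n-3)/2$ voters.

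Then $a\to b\to p\to a$, and $a\to b$ is the only edge of this cycle with which $d$ agrees. By Step~2, $f(\{a,b,p\})=p$. Also, $p\to u$ because $b\to u$. Hence $p$ is chosen from $\{u,a,b,p\}$. But so is $b$, since $b\to p$. This contradiction completes the proof.
\end{proof}

\end{document}
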